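\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\ol}{\overline}\nc{\wt}{\widetilde}
\nc{\ttimes}{\mathbin{\wt\times}}\nc{\tbox}{\mathbin{\wt\boxtimes}}
\nc{\Gr}{\on{Gr}}\nc{\IC}{\on{IC}}\nc{\ICg}{\IC_{\mathrm{glob}}}
\nc{\Bun}{\on{Bun}}\nc{\BunU}{\wt{\Bun}_U}\nc{\Mod}{\on{Mod}}
\nc{\Sat}{\on{Sat}}\nc{\Sym}{\on{Sym}}\nc{\Ql}{\ol{\mathbb Q}_\ell}
\nc{\LP}{\Lambda_{G,P}}\nc{\LPp}{\Lambda_{G,P}^{\mathrm{pos}}}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CD}{\mathcal D}\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}\nc{\CH}{\mathcal H}\nc{\CJ}{\mathcal J}
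\nc{\CK}{\mathcal K}\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}
\nc{\CP}{\mathcal P}\nc{\CR}{\mathcal R}\nc{\CS}{\mathcal S}\nc{\CV}{\mathcal V}
\nc{\CY}{\mathcal Y}\nc{\Dg}{\CD_{\mathrm{glob}}}
\nc{\fB}{\mathfrak B}\nc{\fF}{\mathfrak F}\nc{\fs}{\mathfrak s}
\nc{\cu}{\check{\mathfrak u}}\nc{\sfc}{\mathsf c}\nc{\ep}{\epsilon}
\nc{\bG}{\mathbf G}\nc{\bB}{\mathbf B}\nc{\bN}{\mathbf N}\nc{\bT}{\mathbf T}
\nc{\bP}{\mathbf P}\nc{\bU}{\mathbf U}\nc{\bM}{\mathbf M}\nc{\bL}{\mathbf L}
\nc{\bQ}{\mathbf Q}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Ramified semi-infinite IC sheaves]{Semi-infinite intersection cohomology sheaves with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitsgory expressed the pullback to the affine Grassmannian of the IC sheaf of Drinfeld's compactification as a colimit of IC sheaves of Schubert varieties. We prove such a formula for every parabolic subgroup, every level structure, and every irreducible pure coefficient sheaf that transforms under the arc group of the Levi by a character, which may be wildly ramified. The colimit stabilizes on each subscheme of finite type. An example shows that stabilization fails if the condition on the Levi is dropped.
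\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{Our aim}

\sssec{}
Put $O=k[\![t]\!]$ and $F=k(\!(t)\!)$. The main theorem of \cite{Ga1} is an isomorphism
\begin{equation}\label{e:Gaitsgory}
\colim_{\lambda\in\Lambda^+}\ t^{-\lambda}\cdot\IC_{\ol{\Gr}{}^\lambda_G}[\langle\lambda,2\check\rho\rangle]\ \simeq\ \pi^!(\IC_{\ol{\Bun}_N})[(g-1)\dim N],
\end{equation}
where $\pi$ is the map from the affine Grassmannian to Drinfeld's compactification (with poles) attached to a pointed curve $(X,x)$ of genus $g$.

This statement is unramified in two ways. There is no level structure at $x$, and $T(O)$ acts through the trivial character. In the analogy with $p$-adic groups, it concerns the spherical vector of the unramified principal series. Our aim is to remove both restrictions.

\sssec{}
Here is the result for the Borel subgroup. Let $K\subset G(O)$ be a congruence subgroup and $\chi$ a multiplicative local system on $T(O)$, tame or wild. Let $\CL$ be \emph{any} irreducible pure $(B(O),\chi)$-equivariant perverse sheaf on $G(O)/K$.

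We can spread $\CL$ over the variety $t^{-\lambda}N(O)t^\lambda G(O)/K$, or over the stack of $N$-bundles with a $K$-level structure on the induced $G$-bundle. Let $\IC_\lambda(\CL)$ and $\ICg(\CL)$ be the intermediate extensions to $G(F)/K$ and to Drinfeld's compactification, respectively. We prove that
\begin{equation}\label{e:intro}
\colim_\lambda\ \IC_\lambda(\CL)[\langle\lambda,2\check\rho\rangle]\ \simeq\ \pi^!(\ICg(\CL))[(g-1)\dim N].
\end{equation}
The colimit may be taken along any cofinal sequence, with any transition maps that are the obvious ones on the open stratum. The isomorphism is unique once fixed on that stratum. On each subscheme of finite type the colimit is attained at a finite stage.

Theorem \ref{t:main} is the version for an arbitrary parabolic. In Sect.~\ref{ss:example} we show that it does not extend to all $N(O)$-equivariant $\CL$. Since we use weights, we work with $\Ql$-sheaves over $\ol{\mathbb F}_p$. There is no condition on $p$.

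\ssec{Relation to earlier work}

\sssec{}
The isomorphism \eqref{e:Gaitsgory} has been extended to the Ran space by Gaitsgory \cite{Ga2}, to parabolic subgroups by Dhillon and Lysenko \cite{DL}, and to modular coefficients by Achar, Dhillon and Riche \cite{ADR}. These comparisons are unramified in both of the above senses. In our sheaf-theoretic setting, the IC comparisons of \cite{Ga1} and \cite{DL} are the case of Theorem \ref{t:main} in which the level and the character are trivial.

Sheaves on Drinfeld's compactification with level structure were studied in \cite{FFKM} and \cite{ABBGM}; see \cite{Za} for modular coefficients. The main results there concern the Iwahori level and the trivial character, where the stalks are given by periodic Kazhdan--Lusztig polynomials. Local semi-infinite categories at parahoric level are developed in \cite{RS}. At deeper level there are in general infinitely many orbits, and no formula for the stalks is available on either side of \eqref{e:intro}. So we compare the two sides without computing them.

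\sssec{}
We borrow the following ideas. The use of Zastava spaces, of Braden's theorem and of regluing at an auxiliary point follows \cite{BFGM} and \cite{Ga1}. Factorization in the presence of a level structure goes back to \cite{FFKM} and \cite{ABBGM}. The existence of maps between IC sheaves for reasons of weight is the mechanism of \cite{BBFGK} and \cite{We}. For tame $\chi$, Proposition \ref{p:gallery} is a known property of the maximal IC sheaves of Lusztig and Yun \cite{LY}. Our proof for wild $\chi$ imitates computations with products of idempotents found in \cite{Dat} and \cite{CMO}.

\ssec{How does the proof go?}
We use induction on the semi-infinite strata, treating all levels at once. In Sect.~\ref{s:modif} we construct a proper modification of both sides of \eqref{e:intro}. Over a given stratum, the modified problem is covered by the induction hypothesis except along one locus. There it is the external product of $\CL$ with a \emph{basic case}, which depends only on $\chi$.

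The basic case has a torus symmetry, and we settle it in Sect.~\ref{s:basic}, using a Gindikin--Karpelevich formula proved in Sect.~\ref{s:jets}. In Sect.~\ref{s:proof} we descend from the modification by means of the relative hard Lefschetz theorem.

\ssec{Conventions}

\sssec{}
We take $k=\ol{\mathbb F}_p$ and $\ell\ne p$, and use ind-constructible $\Ql$-sheaves on ind-schemes as in \cite[Sect.~1]{Ga1}. All Hom spaces are geometric. A complex is \emph{pure} if it comes from a pure complex over some finite subfield. We write $\{r\}$ for $[r](r/2)$, and ``degree'' of a complex refers to the perverse t-structure.

We use the theory of weights and the decomposition and relative hard Lefschetz theorems \cite[Sect.~5]{BBD}; for stacks see \cite{Sun}. Equivariance for a unipotent group defines a full subcategory of sheaves.

\sssec{}
As in \cite{Ga1}, $G$ is semisimple and simply connected, with opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Coroots are denoted $\beta$ and the corresponding roots $\check\beta$. Let $P=MU\supset B$ be a parabolic and $P^-=MU^-$ its opposite. We assume that $M$ contains no simple factor of $G$. This loses nothing, since the affine Grassmannian of such a factor can be absorbed into the scheme $Y$ below.

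Let $\LP$ be the cocharacter lattice of $M^{ab}=M/[M,M]$, ordered by the monoid $\LPp$ spanned by the positive coroots. Put $d(\theta)=\langle\theta,2\check\rho-2\check\rho_M\rangle$. Let $\Gamma$ be the monoid of dominant coweights that are central in $M$. For its elements, $\lambda\le\lambda'$ means $\lambda'-\lambda\in\Gamma$, and ``$\lambda\gg0$'' refers to this order.

We fix a smooth projective curve $X$ of genus $g$, a point $x$, and a rational function $t$ that is a uniformizer at $x$. We also fix a rank one multiplicative local system $\chi$ on a jet group $M^{ab}(O/t^n)$, defined over a finite field. We pull it back to $P(O)$, $P^-(O)$ and $T(O)$, and extend it to $M(F)$ by making it trivial on the points $t^\nu$. A complex $A$ is $(H,\chi)$-equivariant if it is equivariant with $\on{act}^*A\simeq\chi\boxtimes A$.

\section{Semi-infinite IC sheaves with level structure}

\ssec{Strata and coefficient sheaves}

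\sssec{}
Let $Y$ be a separated scheme of finite type on which $G(O)$ acts through a jet group. If $S$ parametrizes $G$-bundles on the formal disc at $x$, let $S\ttimes Y$ be the associated fibration with fiber $Y$. Put
$$\CY=\Gr_G\ttimes Y=G(F)\times^{G(O)}Y.$$
For $Y=G(O)/K$ this is $G(F)/K$. The induction will require general $Y$.

For $\theta\in\LP$ let $\Gr_M^\theta\subset\Gr_P^\theta$ be the corresponding connected components, and $\CY_M^\theta\subset\CY_P^\theta$ their preimages in $\CY$. Let $\mathbf i_\theta$ be the embedding of $\CY^\theta_P$. For a sheaf $\CK$ on $\CY$ or on $\CY^\theta_P$, set
$$c_\theta(\CK)=(\text{!-restriction of $\CK$ to }\CY_M^\theta)\{d(\theta)\},\qquad s_\theta(\CK)=c_\theta(\mathbf i_\theta^*\CK).$$
The group $U(F)$ is transitive on the fibers of $\Gr_P^\theta\to\Gr_M^\theta$. Hence $c_\theta$ identifies $U(F)$-equivariant sheaves on $\CY^\theta_P$ with sheaves on $\CY^\theta_M$ that are $U(O)$-equivariant along $Y$. We denote the inverse by $A\mapsto\omega\tbox A$.

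\sssec{}
A \emph{coefficient sheaf of type $\theta$} is a constructible perverse sheaf $A$ on $\CY_M^\theta$ that is $U(O)$-equivariant along $Y$ and $(M(O),\chi)$-equivariant. It is supported over some closed $M(O)$-stable subscheme $C\subset\Gr^\theta_M$ of finite type.

We call $t^\gamma\in\Gr_M$ a \emph{central point} if $\gamma$ is central in $M$. Coefficient sheaves supported over a given central point are the same as $(P(O),\chi)$-equivariant perverse sheaves on $Y$.

\ssec{The finite-dimensional approximations}

\sssec{}
For $\lambda\in\Gamma$ put $U_\lambda=t^{-\lambda}U(O)t^\lambda$. These groups exhaust $U(F)$. For $\lambda\gg0$ the scheme $U_\lambda C$ is closed in $\Gr^\theta_P$ and is fibered over $C$ in affine spaces of dimension $d(\lambda)+d(\theta)$. Let $\IC_\lambda(A)$ be the intermediate extension to $\CY$ of the perverse pullback of $A$ to $U_\lambda C\ttimes Y$, and put
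$$\CG_\lambda(A)=\IC_\lambda(A)\{d(\lambda)\}.$$
Then $c_\theta(\CG_\lambda(A))=A$. If $Y$ is a point, $\chi$ is trivial and $A=\IC_{\ol\Gr{}_M^\nu}$, then $\IC_\lambda(A)=t^{-\lambda}\cdot\IC_{\ol\Gr{}_G^{\lambda+\nu}}$.

\sssec{}
Let $\ol S\subset\Gr_G$ be the closed locus of those $g$ for which $g^{-1}(V^U\otimes O)\subset V\otimes O$ for all representations $V$ of $G$. It is stable under $M(O)U(F)$, and it meets each $\Gr^\nu_{P^-}$ in a scheme of finite type. Every $C$ as above lies in $t^\eta\ol S$ for $\eta\gg0$.

\begin{lem}\label{l:dichotomy}
Fix $\eta\in\Gamma$ and $\nu\in\LP$. The following holds for $\lambda\gg0$. Let $\CA$ be an irreducible perverse sheaf on $t^\eta\ol S\ttimes Y$, equivariant for $U_\lambda$ and $(M(O),\chi)$. Then either $\CA=\IC_\lambda(A)$ with $A$ of type $\nu$, or $c_\nu(\CA\{d(\lambda)\})$ lies in degrees $\ge1$.
\end{lem}

\begin{proof}
Take $C=t^\eta\ol S\cap\Gr_M^\nu$. The !-restriction of $\CA$ to $U_\lambda C\ttimes Y$ is the t-exact pullback of $c_\nu(\CA\{d(\lambda)\})$. It lies in degrees $\ge1$ unless $\CA$ is an intermediate extension from this subscheme.
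\end{proof}

\ssec{Recollections on Drinfeld's compactification}

\sssec{}
Let $\fB$ be the ind-stack of $G$-bundles $\CP_G$ on $X$ with injective maps $V^U\otimes\mathcal O_X\to V_{\CP_G}(\infty\cdot x)$ satisfying the Pl\"ucker relations \cite{BG}. The closed substack $\BunU$ where there is no pole is the fiber of $\wt\Bun_P$ over the trivial $M$-bundle. We write $\pi$ both for the tautological map $\Gr_G\to\fB$ and for $\CY\to\fB\ttimes Y$. We have $\pi^{-1}(\BunU)=\ol S$.

A point of $\fB$ determines a $P$-bundle, whose $M$-bundle is a modification of the trivial one. This modification is called the \emph{defect}. Let $\ol\fB{}^\theta$ be the locus where the defect at $x$ lies in $\Gr^\theta_M$, and $\fB^\theta\subset\ol\fB{}^\theta$ the open part where there is no other defect. Both have preimage $\Gr_P^\theta$ under $\pi$.

\sssec{}
The stack $\fB^\theta\ttimes Y$ is smooth over $\Gr^\theta_M\ttimes(Y/U(O/t^n))$ for large $n$, so a coefficient sheaf $A$ has a perverse pullback to it. Let $\ICg(A)$ be the intermediate extension of this pullback to $\fB\ttimes Y$. Let $\Dg(A)$ be the extension by zero of the restriction of $\ICg(A)$ to $\ol\fB{}^\theta\ttimes Y$. With $d_0=(g-1)\dim U$, put
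$$\CF(A)=\pi^!\ICg(A)\{d_0\},\qquad \CD(A)=\pi^!\Dg(A)\{d_0\}.$$
Both satisfy $c_\theta=A$.

If $A$ is supported over a central point, $\Dg(A)$ is the extension by zero of the twisted product $\IC\tbox A$. In this case we use the same notation for any $(P(O),\chi)$-equivariant constructible complex $A$ on $Y$.

\ssec{Statement of the result}

Fix $A$ of type $\theta$. A map between two objects equipped with identifications $c_\theta\simeq A$ is called \emph{normalized} if it induces the identity of $A$.

\begin{thm}\label{t:main}
Let $P$, $\chi$ and $Y$ be arbitrary, and let $\CL$ be an irreducible pure coefficient sheaf.

\smallskip\noindent{\em(a)} Normalized maps $\CG_\lambda(\CL)\to\CG_{\lambda'}(\CL)$, for $\lambda\le\lambda'$, and $\CG_\lambda(\CL)\to\CF(\CL)$ exist.

\smallskip\noindent{\em(b)} Let $S\subset\CY$ be a subscheme of finite type. For $\lambda\gg0$, every normalized map $\CG_\lambda(\CL)\to\CF(\CL)$ becomes an isomorphism after !-restriction to $S$.

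\smallskip\noindent{\em(c)} For every cofinal sequence $\lambda_1\le\lambda_2\le\dots$ and every choice of normalized transition maps, there is a unique normalized isomorphism
$$\colim_i\ \IC_{\lambda_i}(\CL)[\langle\lambda_i,2\check\rho\rangle]\ \simeq\ \pi^!(\ICg(\CL))[(g-1)\dim U].$$
\end{thm}

Parts (b) and (c) will be proved in Sect.~\ref{s:proof}. For (a), note that over $\CY_P^\theta$ there are evident normalized maps. They extend by the next lemma, applied on the support of $\CG_\lambda(\CL)$ to the !-restriction of the target.

\begin{lem}\label{l:extend}
Let $\CK_1$ and $\CK_2$ be mixed complexes on a scheme of finite type, of weights $\le w$ and $\ge w$ respectively. A Frobenius-invariant map between their restrictions to an open subset extends to a map $\CK_1\to\CK_2$ lying in the generalized $1$-eigenspace of Frobenius.
\end{lem}

\begin{proof}
Let $i$ be the embedding of the complement. The obstruction lies in the space $\on{Hom}(i^*\CK_1,i^!\CK_2[1])$, which has weights $\ge1$ by \cite[5.1.14--5.1.15]{BBD}. Passing to a generalized eigenspace is exact.
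\end{proof}

\ssec{The character cannot be dispensed with}\label{ss:example}

The objects $\CG_\lambda(\CL)$ and $\CF(\CL)$ make sense without any $M(O)$-equivariance. We show that Theorem \ref{t:main}(b) is false in that generality.

Take $G=SL_2$, $P=B$ and $Y=G(O/t^4)$. Write matrices as $\left(\begin{smallmatrix}a&b\\ f&h\end{smallmatrix}\right)$ with $h=\sum h_it^i$. Let $\Sigma\subset(O/t^4)^2$ be the smooth variety $\{f=0,\ h_0=h_2h_3\}$. Let $\CL$ be the constant perverse sheaf on the set of matrices whose bottom row lies in $\Sigma$, placed over $1\in\Gr_T$. We compare the !-fibers at $\on{diag}(t^{-1},t)$.

The bottom row defines a map $\ol\Bun_N\ttimes Y\to(O/t^4)^2$. It is smooth, because for a rank two bundle $E$ with a nonzero section the map $H^1(\mathfrak{sl}(E)(-4x))\to H^1(E(-4x))$ is onto. So $\ICg(\CL)$ is constant on a smooth substack, and its !-fiber has dimension at most $1$.

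Let $\lambda$ be $r$ times the positive coroot, with $r\ge3$, and multiply on the left by $\on{diag}(t^{2r},1)$. The support of $\IC_\lambda(\CL)$ is then given by $a=t^4a'$, $f=t^4f'$ and
$$a'h-bf'=t^{2r-4},\qquad h_0=h_2h_3,\qquad a',b,f',h\in O.$$
Near our point, Weierstrass preparation gives $h=(t-z)u$ with $u$ a unit. The equations become $b(z)f'(z)=-z^{2r-4}$ and $z=-h_2h_3/u(0)$. Up to a smooth factor this is $vw=(h_2h_3)^{2r-4}$, the toric threefold attached to a cone over a quadrilateral. The !-fiber of its IC sheaf at the vertex has dimension $2$, for every $r$.

\section{Modifications and factorization}\label{s:modif}

\ssec{A modification}\label{ss:modif}

\sssec{}
Let $A$ be a coefficient sheaf of type $\theta$ supported over $C$, or an equivariant complex over a central point. Choose $\eta\in\Gamma$ so large that $U_\eta$ contains the stabilizers in $U(F)$ of all points of $C$, and that $U^-(O)$ acts trivially on $Y''=t^\eta C\ttimes Y$. We regard $A$ as a sheaf on $Y''$.

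Let $Y'$ be the closure in $\CY$ of $Y^\circ=U(O)\cdot Y''$. It is $G(O)$-stable, since $Y''$ is $P^-(O)$-stable and $U(O)P^-(O)$ is dense in $G(O)$. Also, $Y'\cap\CY_P^{\eta+\theta}=Y^\circ$.

Let $A^\circ$ be the t-exact pullback of $A$ to $Y^\circ$. Let $A'_!$ be its extension by zero to $Y'$ and, if $A$ is perverse, let $A'$ be its intermediate extension. These are $(P(O),\chi)$-equivariant. We now take $Y'$ as a new $Y$, put $\CY'=\Gr_G\ttimes Y'$, and place $A'$ and $A'_!$ over the central point $t^{-\eta}$.

\sssec{}\label{sss:m}
The action of $G(F)$ on $\CY$ gives a projective map $m:\CY'\to\CY$. It is the base change along $\pi$ of the projective map $m:\fB\ttimes Y'\to\fB\ttimes Y$ given by Hecke modification at $x$.

For $\nu,\nu'\in\LPp$, the map $m$ sends $\Gr_P^{-\eta-\nu}\ttimes(Y'\cap\CY_P^{\eta+\theta-\nu'})$ into $\CY_P^{\theta-\nu-\nu'}$. Hence, within $t^{-\eta}\ol S\ttimes Y'$,
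\begin{equation}\label{e:fiber}
m^{-1}(\CY_P^{\theta-\mu})\ \subset\ \big(\Gr_P^{-\eta-\mu}\ttimes Y^\circ\big)\ \cup\bigcup_{0\le\nu<\mu}\Gr_P^{-\eta-\nu}\ttimes(Y'-Y^\circ).
\end{equation}

By the choice of $\eta$, the map $m$ identifies $U(F)t^{-\eta}\ttimes Y^\circ$ with $U(F)C\ttimes Y$. The same holds for the corresponding parts of $\ol\fB{}^{-\eta}\ttimes Y^\circ$ and $\ol\fB{}^\theta\ttimes Y$. It follows that
\begin{equation}\label{e:D push}
\CD(A)=m_*\CD(A'_!).
\end{equation}
If $\CL$ is irreducible and pure, the decomposition theorem shows that $\CF(\CL)$ is a direct summand of $m_*\CF(\CL')$ over any finite open union of strata. Likewise $\CG_\lambda(\CL)$ is a direct summand of $m_*\CG_\lambda(\CL')$. In both cases the complement vanishes on $\CY^\theta_P$.

\sssec{The basic sheaf}\label{sss:basic}
Take $n$ so large that $\chi$ and the action on $Y'$ are defined modulo $t^n$. Bold letters denote jet groups, so that $\bG=G(O/t^n)$. The big cell
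$$\bG^\circ=\bU\bM\bU^-$$
carries the perverse sheaf $\chi\{\dim\bG\}$. Let $\CL^0$ be its intermediate extension to $\bG$, and $\CL^0_!$ its extension by zero. Both are left $(\bP,\chi)$-equivariant and right $(\bP^-,\chi)$-equivariant. Note that $\CL^0$ is also the intermediate extension of $\chi$ from $\bN\bT\bN^-$.

Consider the action map $a:\bG\times Y''\to Y'$. We have $a^{-1}(Y^\circ)=\bG^\circ\times Y''$. There $a$ is given by $(u\,l\,u^-,y)\mapsto u\,l\,y$, which is smooth and onto $Y^\circ$, with connected fibers. By translation $a$ is smooth everywhere. The equivariance of $A$ gives, up to shift,
\begin{equation}\label{e:product}
a^*A'\simeq\CL^0\boxtimes A,\qquad a^*A'_!\simeq\CL^0_!\boxtimes A .
\end{equation}
The map $a$ is $G(O)$-equivariant for the action on the factor $\bG$ alone. All the constructions $\CG_\lambda,\CF,\CD,c_\nu,s_\nu$ commute with pullback along $a$, and with the external product by $A$.

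\ssec{Recollections on Zastava spaces}

\sssec{}\label{sss:twist}
Translating by a central point amounts to modifying, at $x$, the trivial $M$-bundle in the definition of $\BunU$. Nothing in this section or in Sects.~\ref{s:jets} and \ref{s:basic} is affected by such a modification. So we may assume there that our sheaves are supported over $\BunU$.

\sssec{}
For $\mu\in\LPp$ let $Z^\mu$ be the Zastava space. It classifies points of $\BunU$ together with a generically transversal reduction to $P^-$, the failure of transversality being a divisor $D\in X^\mu$. The $M$-bundle of this reduction gives maps
$$Z^\mu\overset{\fs}\longrightarrow\Mod^\mu\longrightarrow X^\mu,$$
where $\Mod^\mu$ is closed in the Beilinson--Drinfeld Grassmannian of $M$. We recall the following from \cite[Sects.~2, 3 and 5]{BFGM}.\footnote{In \cite{BFGM} the other one of the two $M$-bundles is trivialized. Both versions are pulled back from the same space over the local Hecke stack of $M$, so the only effect is to dualize representations of $\check M$.}

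These spaces factorize over $X^\mu$. The map $\fs$ has a section $\iota$, onto which a central cocharacter of $M$ contracts $Z^\mu$, so $\fs_*=\iota^*$ on equivariant complexes. The fibers over $\mu\cdot x$ are
$$\fF^\mu=\ol S\cap\Gr^{-\mu}_{P^-}\quad\text{and}\quad\Gr_M^{+,\mu}=\ol S\cap\Gr_M^{-\mu}.$$

\sssec{Charts}\label{sss:charts}
Let $\CV\subset Z^\mu\times Z^{\mu'}$ be the open subset defined by two conditions. The second divisor is disjoint from the first one and from $x$, and the resulting $P^-$-bundle $\CP$ satisfies $H^1(X,(\mathfrak g/\mathfrak p^-)_\CP(-nx))=0$. By factorization, $\CV$ is \'etale over $Z^{\mu+\mu'}$, and the restriction of all the data to the disc at $x$ depends only on the first factor. The vanishing of $H^1$ makes $\CV\to\BunU$ smooth. It also makes the $\bP^-$-torsor $\CP|_{nx}$ over $\CV$ smooth over $\BunU\ttimes\bG$.

By \cite{DS}, any $G$-bundle has $B^-$-reductions for which the line bundles attached to positive roots have arbitrarily large degree. Such a reduction can be deformed to have a generic value at $x$. This has two consequences.

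\smallskip\noindent(Z1) Each point of $\BunU\cap\ol\fB{}^{-\mu}$ lies in the image of some $\CV$. The preimage of this stratum in $\CV$ is open in $\iota(\Gr_M^{+,\mu})\times Z^{\mu'}$.

\smallskip\noindent(Z2) Given $\mu$, there are $\mu'$ and a point $z'\in Z^{\mu'}$ without defect such that $\fF^\mu\times\{z'\}\subset\CV$. Indeed, points of $\fF^\mu$ change $\CP$ by a bounded modification at $x$.

\ssec{Restriction to strata}

\begin{prop}\label{p:strata}
Let $\CK$ be one of $\ICg(A)$, $\Dg(A)$ and $m_*\ICg(A')$. Every irreducible constituent of the $*$- or !-restriction of $\CK$ to $\ol\fB{}^{\nu}\ttimes Y$ is the restriction of $\ICg(A_1)$, for some coefficient sheaf $A_1$ of type $\nu$.
\end{prop}

\begin{proof}
Let $y\subset X-x$ be a finite set. Consider the points with no defect along $y$, together with a trivialization of the $U$-bundle on the formal neighborhood of $y$. The loop group $U(F_y)$ acts on them by regluing, as in \cite[Sect.~3.8]{Ga1}. This action does not change the data at $x$, and it preserves the strata. Hence $\CK$ and its restrictions are equivariant. The action is transitive, with connected unipotent stabilizers, on the fibers of $\fB^\nu\ttimes Y\to\Gr_M^\nu\ttimes(Y/\bU)$. So on $\fB^\nu\ttimes Y$ each constituent is the pullback of a perverse sheaf $A_1$.

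It remains to see that $A_1$ is nonzero and $(M(O),\chi)$-equivariant. Put $\mu=-\nu$ and use a chart as in (Z1). The sheaf from which $\CK$ is constructed is pulled back from the first factor, and so is the map $m$. Therefore the pullback of $\CK$ to the chart has the form $\CK_1\boxtimes\IC_{Z^{\mu'}}$, where $\CK_1$ is obtained by the same construction on $Z^\mu\ttimes Y$. The constituents of its restriction to the stratum are thus external products with $\IC_{Z^{\mu'}}$. In particular they are nonzero on the locus with no other defect, so $A_1\ne0$. Moreover, $A_1$ is a constituent of the restriction of $\CK_1$ to $\iota(\Gr_M^{+,\mu})\ttimes Y$.

The pro-smooth group scheme over $X^\mu$ of maps from the formal neighborhood of $D+x$ to $M$ acts on $Z^\mu\ttimes Y$. By construction, $\CK_1$ is equivariant for it against $\chi$, evaluated on the disc at $x$. At $D=\mu\cdot x$ this gives the required equivariance.
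\end{proof}

\begin{cor}\label{c:strata}
For a coefficient sheaf $A$ of type $\theta$, the objects $\CF(A)$ and $\CD(A)$ are $U(F)$-equivariant. For $\nu\ne\theta$, the complex $c_\nu(\CF(A))$ lies in degrees $\ge1$.
\end{cor}

\begin{proof}
Equivariance can be tested on !-restrictions to the strata, where it follows from the proposition. The estimate holds because $\ICg(A)$ is an intermediate extension.
\end{proof}

\section{Digression: the basic sheaf on the group of jets}\label{s:jets}

The sheaf $\CL^0$ plays the role of a vector in the minimal $K$-type of a ramified principal series. We make this precise, and deduce a Gindikin--Karpelevich formula.

\ssec{Rank one}

\sssec{}
For a subgroup $\mathbf H\subset\bG$, let $\mathbf H_r$ be its subgroup of elements congruent to $1$ modulo $t^r$, and let $\ep_{\mathbf H}$ be the constant sheaf on $\mathbf H$. Let $\ep_\chi$ be the sheaf $\chi$ on $\bT$. Juxtaposition denotes !-convolution on $\bG$, and $\sim$ denotes isomorphism up to shift and twist.

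Let $\check\beta$ be a positive root, $L\simeq SL_2$ the corresponding subgroup, and $V^\pm\subset\bL$ the jet groups of its two root subgroups. The \emph{conductor} of $\pm\check\beta$ is the least $\sfc\ge0$ such that $\chi_\beta=\chi\circ\beta$ is trivial on the units congruent to $1$ modulo $t^{\sfc}$. If $\sfc=0$, then $\chi$ extends to $\bT\bL$, trivially on $\bL$. If $\sfc>0$, it extends to the groups $J^\pm=\bT V^\pm V^\mp_{\sfc}$.

\begin{lem}\label{l:rank one}
Let $\sfc>0$. The following statements hold, and so do those with the signs exchanged.

\smallskip\noindent{\em(a)} The sheaf $\ep_\chi\ep_{V^-_1}\ep_{V^+}$ is right $(J^+,\chi)$-equivariant.

\smallskip\noindent{\em(b)} We have $\ep_\chi\ep_{V^-}\ep_{V^+}\ep_{V^-}\sim\ep_\chi\ep_{V^+_{\sfc}}\ep_{V^-}\sim\ep_\chi\ep_{V^-}\ep_{V^+_1}\ep_{V^-}$.

\smallskip\noindent{\em(c)} On any space with a right $\bT\bL$-action, a shift $\Phi$ of convolution with $\ep_{V^+}$ is a t-exact equivalence from $(J^-,\chi)$-equivariant to $(J^+,\chi)$-equivariant complexes. Its inverse is a shift of convolution with $\ep_{V^-}$. It commutes with restriction to, and intermediate extension from, stable locally closed subsets.
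\end{lem}

\begin{proof}
Let $(a,b)$ be the first row of an element of $\bL$. On $\bL$, the sheaf $\ep_\chi\ep_{V^-}\ep_{V^+}$ is $\chi_\beta(a)$, extended by zero. This depends only on the matrix modulo $t^{\sfc}$, and (a) follows.

After convolution with $\ep_{V^-}$, the stalk is the compactly supported cohomology of $\chi_\beta(a+bz)$ over those $z\in O/t^n$ for which $a+bz$ is a unit. It vanishes unless $t^{\sfc}$ divides $b$, and in that case the integrand is constant. The same computation applies when $b$ is restricted to be divisible by $t$. This proves (b).

For (c), let $\Phi_!$ and $\Phi_*$ be the functors of !- and $*$-integration over $V^+/V^+_{\sfc}\simeq\mathbb A^{\sfc}$, shifted by $[\sfc]$. Let $\Phi'_!$ be the similar functor in the other direction. By (b), the kernel of $\Phi'_!\Phi_!$ is supported on $J^-$, with stalk $H_c(\mathbb A^{\sfc})[2\sfc]=\Ql$. So $\Phi'_!\Phi_!\simeq\on{id}$, and likewise $\Phi_!\Phi'_!\simeq\on{id}$. Since $\Phi_*$ is right adjoint to $\Phi'_!$, we obtain $\Phi_!\simeq\Phi_*$. Artin's theorem on affine maps now gives t-exactness, and base change gives the last assertion.
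\end{proof}

\ssec{Moving along a gallery}

Choose a reduced expression for $w_0$ that begins with one for $w_0^M$. It orders the positive roots as $\check\beta_1,\dots,\check\beta_l$, the first $l_0$ being those of $M$. Let $B_i$ be the Borel subgroup with roots $\check\beta_1,\dots,\check\beta_i,-\check\beta_{i+1},\dots,-\check\beta_l$, so that $B_0=B^-$. Let $\sfc_i$, $L_i$ and $\Phi_i$ be attached to $\check\beta_i$.

\begin{prop}\label{p:gallery}
There are irreducible perverse sheaves $\CL^1,\dots,\CL^l$ on $\bG$, with $\CL^i$ right $(\bB_i,\chi)$-equivariant, such that for $1\le i\le l$:

\smallskip\noindent{\em(a)} if $\sfc_i=0$, then $\CL^{i-1}$ is right $L_i(O)$-equivariant and $\CL^i=\CL^{i-1}$;

\smallskip\noindent{\em(b)} if $\sfc_i>0$, then $\CL^{i-1}$ is right $(J^-,\chi)$-equivariant for the root $\check\beta_i$, and $\CL^i=\Phi_i(\CL^{i-1})$.
\end{prop}

\begin{proof}
Let $B'\supset T$ be a Borel subgroup, with unipotent radical $N'$ and opposite radical $\ol N{}'$. For $w$ in the normalizer of $T$, put
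$$E(w,B')=\ep_{\bN}\,\delta_w\,\ep_\chi\,\ep_{\ol\bN{}'_1}\,\ep_{\bN'}.$$
This complex is right $(\bB',\chi)$-equivariant, and its nonzero stalks lie over the cell $BwB'\subset G$. We construct $\CL^i$ together with elements $w_i$ such that:

\smallskip\noindent(1) $\CL^i$ is a constituent of $E(w_i,B_i)$ whose support meets the preimage of $Bw_iB_i$;

\noindent(2) $w_i$ sends every root of $B_i$ of conductor $0$ to a negative root.

\smallskip
Since $E(1,B^-)$ is $\chi$ on $\bN\bT\bN^-$, up to shift, we can take $w_0=1$ to start.

Suppose $\CL^{i-1}$ and $w=w_{i-1}$ are given, and use the rank one notation for $\check\beta_i$. Let $Q$ be the unipotent radical of the parabolic $B_{i-1}L=B_iL$, and $\ol Q$ its opposite. The group $\bT\bL$ normalizes $\bQ$ and $\ol\bQ_1$, and
\begin{equation}\label{e:E}
E(w,B_{i-1})\sim\ep_\bN\,\delta_w\,\ep_{\ol\bQ_1}\,\big(\ep_\chi\ep_{V_1^+}\ep_{V^-}\big)\,\ep_\bQ .
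\end{equation}
The formula for $E(w,B_i)$ is the same with the signs exchanged. Exactly one of $V^\pm$ lies in $w^{-1}\bN w$, and its constant sheaf may be inserted at the left of the bracket.

\smallskip\noindent\emph{The case $\sfc>0$.} By Lemma \ref{l:rank one}(a), the complex \eqref{e:E} is $(J^-,\chi)$-equivariant, hence so is $\CL^{i-1}$. Put $\CL^i=\Phi(\CL^{i-1})$ and $w_i=w$. Condition (2) is clear.

If $V^+\subset w^{-1}\bN w$, Lemma \ref{l:rank one}(b) gives $\Phi E(w,B_{i-1})\sim E(w,B_i)$. Otherwise it gives $\Phi^{-1}E(w,B_i)\sim E(w,B_{i-1})$. In both cases $\CL^i$ is a constituent of $E(w,B_i)$, and its restriction over $BwB_iL$ is nonzero. In the first case $BwB_i$ is closed in $BwB_iL$, and (1) follows. In the second case $BwB_{i-1}$ is closed there. The nonzero stalks of the restriction of $\CL^i$ then lie over $BwB_{i-1}V^+=BwB_i$, and (1) follows again.

\smallskip\noindent\emph{The case $\sfc=0$.} By (2) we have $V^+\subset w^{-1}\bN w$. So the bracket in \eqref{e:E} can be replaced by $\ep_\chi\ep_{V^+}\ep_{V^-}$, which is $\chi$ on the open cell of $\bT\bL$. Replace it further by $\chi$ on all of $\bT\bL$. The new complex is right $\bL$-equivariant. It is supported over the closure of $BwB_{i-1}$, and it agrees with \eqref{e:E} over this cell. By (1), $\CL^{i-1}$ is one of its constituents, and is therefore right $\bL$-equivariant.

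Let $s\in L$ represent the reflection, and put $\CL^i=\CL^{i-1}$ and $w_i=ws$. As $s$ fixes $\chi$, we have $E(w,B_{i-1})\delta_s\sim E(ws,B_i)$. Also $\CL^{i-1}\delta_s\simeq\CL^{i-1}$. This gives (1) and (2).
\end{proof}

\ssec{A Gindikin--Karpelevich formula}

In this subsection we work over a finite field of definition $\mathbb F_q$, and $F$ stands for $\mathbb F_q(\!(t)\!)$. Take $Y=\bG$ and place the sheaves $\CL^i$ over $1\in\Gr_M$. Let $f_i$ be the function on $G(F)$ given by the trace of Frobenius on $\pi^*\ICg(\CL^i)$, with $f_0$ rescaled so that $f_0(1)=1$.

Let $N_j\subset N^-$ be the subgroup with roots $-\check\beta_1,\dots,-\check\beta_j$. Thus $N_{l_0}=N^-\cap M$ and $N_l=N^-$. For $j\ge l_0$ and a coweight $\xi$, put
$$\varphi^\xi_{j,i}(g)=\int_{N_j(F)}f_i(t^\xi ug)\,du,\qquad I_{j,i}=\sum_\xi q^{\langle\xi,\check\rho\rangle}\varphi^\xi_{j,i}(1)\,e^\xi ,$$
where $N_j(O)$ has volume $1$. The integrals are finite sums, because $\ol S\cap\Gr^\nu_{P^-}$ is of finite type.

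\begin{prop}\label{p:GK}
We have
$$I_{l,0}=I_{l_0,0}\cdot\prod_\beta\frac{1-q^{-1}e^{-\beta}}{1-e^{-\beta}},$$
where the product is over the coroots of $U$ for which $\chi_\beta$ is trivial.
\end{prop}

\begin{proof}
Write $\doteq$ for equality up to a nonzero constant. By Proposition \ref{p:strata}, $f_i$ is left $U(F)$-invariant and left $(T(O),\chi)$-equivariant. Hence $\varphi^\xi_{j,i}$ is left $(T(O),\chi)$-equivariant, and left invariant under the $F$-points of the unipotent radical of the Borel opposite to $B_j$.

By Proposition \ref{p:gallery} and Lemma \ref{l:rank one}(c), $f_i$ is proportional to the right average of $f_{i-1}$ over $V^+$, and $f_{i-1}$ to the right average of $f_i$ over $V^-$. Here $V^\pm$ refer to $\check\beta_i$. For any $j$, one of these two groups lies in the unipotent radical just mentioned, and averaging over it does not change the value at $1$. Therefore
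\begin{equation}\label{e:right}
I_{j,i}\doteq I_{j,i-1}.
\end{equation}

Now let $j>l_0$, $\beta=\beta_j$ and $\varphi^\xi=\varphi^\xi_{j-1,j}$. Let $u^\pm(z)$ parametrize the root subgroups of $L_j$. Then
$$\varphi^\xi_{j,j}(1)=\int_F\varphi^\xi(u^-(z))\,dz.$$
For $z\notin O$ we have $u^-(z)=u^+(z^{-1})\beta(z^{-1})\,s\,u^+(z^{-1})$, so the integrand is $\varphi^\xi(\beta(z^{-1})s)$.

If $\sfc_j>0$, the integral over each set $t^{-r}O^\times$ with $r\ge1$ vanishes, since $\chi_\beta$ is nontrivial. The integral over $O$ gives $I_{j,j}\doteq I_{j-1,j-1}$.

If $\sfc_j=0$, then $\varphi^\xi$ is right $L_j(O)$-invariant, and the integral equals
$$\varphi^\xi(1)+\sum_{r\ge1}q^r(1-q^{-1})\varphi^\xi(t^{r\beta}).$$
Since $\langle\beta,\check\beta_1+\dots+\check\beta_{j-1}\rangle=\langle\beta,\check\rho\rangle-1$, a change of variables gives $\varphi^\xi(t^{r\beta})=q^{r(\langle\beta,\check\rho\rangle-1)}\varphi^{\xi+r\beta}(1)$. Thus
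$$I_{j,j}=I_{j-1,j}\cdot\frac{1-q^{-1}e^{-\beta}}{1-e^{-\beta}}.$$

Together with \eqref{e:right}, this proves the formula up to a constant. The coefficient of $e^0$ is $1$ on both sides.
\end{proof}

\section{The basic case}\label{s:basic}

In this section $Y=\bG$, so that $\CY$ is the quotient of $G(F)$ by a congruence subgroup. We place $\CL^0$ and $\CL^0_!$ over $1\in\Gr_M$ and write
$$\CG^0_\lambda=\CG_\lambda(\CL^0),\qquad\CF^0=\CF(\CL^0),\qquad\CD^0=\CD(\CL^0_!).$$
By Sect.~\ref{sss:twist}, the results hold equally for any other central point.

\ssec{Weight functors}

\sssec{}\label{sss:weight}
Fix $\mu\in\LPp$, and let $\CK$ be one of these three objects, with $\lambda\gg0$. It is right $(\bP^-,\chi)$-equivariant. Therefore the restriction of $c_{-\mu}(\CK)$ to $\Gr_M\ttimes\bG^\circ$ is the twisted product of a complex $\ol c_\mu(\CK)$ on $\Gr_M^{-\mu}$ with $\chi\{\dim\bG\}$. We define $\ol s_\mu(\CD^0)$ in the same way.

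The constituents of these complexes are $M(O)$-equivariant. For $\CG^0_\lambda$ this is clear. In the other cases it follows from Proposition \ref{p:strata}, using for $\ol s_\mu$ the filtration of $\CD^0$ by the objects $\mathbf i_{\nu*}\mathbf i_\nu^!\CD^0$. By \cite{MV}, their perverse cohomology sheaves thus correspond to representations of $\check M$ under the Satake functor $\Sat$ of $M$.

\sssec{}
Let $\xi$ be a coweight with image $-\mu$. Put
$$R=t^\xi\cdot\ker(N^-[t^{-1}]\to N^-)\subset\CY.$$
It maps isomorphically onto the orbit $N^-(F)t^\xi\subset\Gr_G$, and it meets $\ol S\ttimes\bG$ in a scheme of finite type. The subset $R_0=R\cap\CY_P^{-\mu}$ is closed in $R$, and is the similar space for $M$. The other points of $R$ over $\ol S$ lie in the strata $\CY_P^{-\nu}$ with $0\le\nu<\mu$.

Let $h^\xi(\CK)$, $h^\xi_0(\CK)$ and $h_1^\xi(\CK)$ be the cohomology of the !-restriction of $\CK\{\dim\bG+\langle\xi,2\check\rho\rangle\}$ to $R$, $R_0$ and $R-R_0$, respectively. They form a triangle $h_0^\xi\to h^\xi\to h^\xi_1$. Denote by $\CS\mapsto\CS(\xi)$ the t-exact weight functor of \cite{MV} for $M$, computed by !-restriction to the $(N^-\cap M)(F)$-orbit of $t^\xi$. Then $h^\xi_0(\CK)=\ol c_\mu(\CK)(\xi)$.

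\begin{lem}\label{l:Braden}
We have $h^\xi(\CD^0)\simeq\ol s_\mu(\CD^0)(\xi)$.
\end{lem}

\begin{proof}
Filter $\CD^0$ by the objects $\mathbf i_{\nu!}\mathbf i_\nu^*\CD^0$. The term with $\nu=-\mu$ contributes the right-hand side.

Let a cocharacter in $\Gamma$ with centralizer $M$ act on $\CY$ by conjugation. All the terms are equivariant, since they transform by $\chi$ on both sides. The attracting locus of the fixed component through $t^\xi$ lies in $\CY_P^{-\mu}$, so the terms with $\nu\neq-\mu$ have zero $*$-restriction to it. By Braden's theorem \cite{Bra}, their !-restriction to the repelling locus has zero direct image to the fixed component. The part of the repelling locus over $R_0$ is $R\cdot\bU^-$. By right $\bU^-$-equivariance, $h^\xi$ kills these terms.
\end{proof}

\ssec{Computation on the Zastava space}

\sssec{}
We work near the point $\mu\cdot x\in X^\mu$. Let $i$ be the embedding of the fiber over it, and $j$ the open embedding of the locus where $x\notin D$. For $D=\sum\theta_a\cdot z_a$ in this locus, put $f_D=\prod\theta_a(t-t(z_a))\in M^{ab}(O)$. Let $\CE$ be the pullback of $\chi$ under $D\mapsto f_D^{-1}$. Define sheaves on $Z^\mu$ by
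$$\CK^\mu=j_{!*}(\IC_{Z^\mu}\otimes\CE),\qquad\CK^\mu_!=j_!(\IC_{Z^\mu}\otimes\CE).$$

For a mixed complex $\CS$ on $\Gr_M$ with spherical constituents, let $\on{ch}(\CS)=\sum_\xi\on{Tr}(\on{Fr},\CS(\xi))e^\xi$.

\begin{lem}\label{l:model}
We have $h^\xi(\CF^0)\simeq(i^!\iota^*\CK^\mu)(\xi)$ and $h^\xi(\CD^0)\simeq(i^!\iota^*\CK_!^\mu)(\xi)$. Moreover,
$$I_{l_0,0}=\sum_\mu\on{ch}(i^*\iota^*\CK^\mu),\qquad I_{l,0}=\sum_\mu\on{ch}(i^*\fs_!\CK^\mu).$$
\end{lem}

\begin{proof}
Take a chart as in (Z2), and pull back to the $\bP^-$-torsor over it, which is smooth over $\BunU\ttimes\bG$. The preimage of $\ol\fB{}^0\ttimes\bG^\circ$ is the locus $x\notin D$. There the torsor is trivialized, and both global sheaves pull back to $\IC\boxtimes\chi$. After multiplication by $f_D^{-1}$, the induced trivialization of the $\bM^{ab}$-torsor extends across $x\in D$. So the pullbacks of $\ICg(\CL^0)$ and $\Dg(\CL_!^0)$ are the twisted products of $\chi$ with $\CK^\mu\boxtimes\IC_{Z^{\mu'}}$ and $\CK^\mu_!\boxtimes\IC_{Z^{\mu'}}$.

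The map $\fF^\mu\times\{z'\}\to\BunU$ differs from $\pi$ by a regluing away from $x$, which preserves our sheaves. As $\dim Z^\mu=d(\mu)$, the !-restrictions to $R$ of $\CF^0\{\dim\bG\}$ and $\CD^0\{\dim\bG\}$ are therefore those of $\CK^\mu\{d(\mu)\}$ and $\CK_!^\mu\{d(\mu)\}$. Since $\fs_*=\iota^*$, the first assertion follows by base change.

In the same way, $f_0$ on $R$ is the trace function of $\CK^\mu\{-d(\mu)\}$. Summing over $R_0$ and over $R$ gives the second assertion. Here we compute weight spaces by compactly supported cohomology along the $(N^-\cap M)(F)$-orbits.
\end{proof}

\sssec{}
Let $\cu^-$ be the nilradical of the parabolic dual to $P^-$, and $\cu^-_\chi$ the sum of its root spaces for the $-\beta$ with $\chi_\beta$ trivial. Both are $\LP$-graded representations of $\check M$.

For $\theta_1+\dots+\theta_r=\mu$, consider the fusion product over $X^r$ of the sheaves $\Sat(\cu^-_{-\theta_a})$. We normalize it so that its !-restrictions to the fibers are perverse of weight $0$. It is universally locally acyclic over $X^r$, and its support maps finitely to $\Mod^\mu$. Let $\CS_r$ be the sum of the direct images over all $(\theta_1,\dots,\theta_r)$. By \cite[Theorem 4.5]{BFGM} and Verdier duality,
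\begin{equation}\label{e:BFGM}
\iota^*\IC_{Z^\mu}\simeq\bigoplus_r(\CS_r)^{\Sigma_r},
\end{equation}
compatibly with Frobenius, where $\Sigma_r$ is the symmetric group.

The pullback of $\CE$ to $X^r$ is $\boxtimes_a\CE_{\theta_a}$, where $\CE_\theta$ is the local system $z\mapsto\chi(\theta(t-z))^{-1}$. This local system is ramified at $z=0$ unless $\chi\circ\theta$ is trivial. Indeed, on $\mathbb G_m$ it is tame at infinity, so if it is unramified at $0$ it is constant. Its $n$-th symmetric power is then constant too, and $\mathbb G_m^{(n)}\simeq(O/t^n)^\times$.

Let $\CR^\mu$ be the intermediate extension along $j$ of $\iota^*\IC_{Z^\mu}\otimes\CE$, taken summand by summand in \eqref{e:BFGM}. By local acyclicity, the extensions $j_!$ and $j_{!*}$ can be computed on $X^r$. For $j_{!*}$ we obtain
\begin{equation}\label{e:R}
i^!\CR^\mu=\Sat\big(\Sym(\cu^-_\chi)_{-\mu}\big),\qquad i^*\CR^\mu=\Sat\big(\Sym(\cu^-_\chi\{2\})_{-\mu}\big).
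\end{equation}

\begin{prop}\label{p:D basic}
The complex $\ol s_\mu(\CD^0)$ lies in degrees $\le0$.
\end{prop}

\begin{proof}
We have $\iota^*\CK^\mu_!=j_!(\iota^*\IC_{Z^\mu}\otimes\CE)$. The !-fiber of $j_!(\omega\otimes\CE)$ at a point of $X^r$ is dual to a stalk of $j_*\CE^{-1}$, so it lies in degrees $\le0$. By \eqref{e:BFGM} and local acyclicity, $i^!\iota^*\CK^\mu_!$ lies in degrees $\le0$. Now apply Lemmas \ref{l:Braden} and \ref{l:model}.
\end{proof}

\begin{prop}\label{p:F basic}
We have $\iota^*\CK^\mu\simeq\CR^\mu$. Consequently $h^\xi(\CF^0)$ is concentrated in degree $0$ and has weight $0$.
\end{prop}

\begin{proof}
We use induction on $\mu$, for $\chi$ and $\chi^{-1}$ together. Let $\mu\neq0$. The complex $\iota^*\CK^\mu=\fs_*\CK^\mu$ has weights both $\le0$ and $\ge0$, so it is pure. Hence it is isomorphic to $\CR^\mu\oplus\CB$, with $\CB$ supported over the locus $x\in D$. On each perverse cohomology sheaf this decomposition is compatible with Frobenius.

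By factorization and the induction hypothesis, $\CB$ is supported over $\mu\cdot x$. It lies in negative degrees, because $\CK^\mu$ is an intermediate extension from the complement of the image of $\iota$. Let $\CB'$ be the similar complex for $\chi^{-1}$. By duality, $\fs_!\CK^\mu$ is the sum of $\mathbb D\CB'$ and the dual of the complex $\CR^\mu$ for $\chi^{-1}$.

Substitute Lemma \ref{l:model} into Proposition \ref{p:GK}, and compare the terms over $-\mu\in\LP$. By \eqref{e:R}, the complexes $\CR^\nu$ contribute $\prod(1-q^{-1}e^{-\beta})^{-1}$ to $I_{l_0,0}$, and their duals contribute $\prod(1-e^{-\beta})^{-1}$ to $I_{l,0}$. These contributions cancel, and we are left with
$$\on{ch}(\CB)=\on{ch}(\mathbb D\CB')$$
over every finite extension of $\mathbb F_q$. The space $H^a(\CB(\xi))$ is pure of weight $a$ and vanishes for $a\ge0$. All the weights on the right are positive. Therefore $\CB(\xi)=0$ for all $\xi$, and $\CB=0$.

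The last assertion follows from Lemma \ref{l:model} and \eqref{e:R}.
\end{proof}

\ssec{Comparison with the finite-dimensional side}

\begin{lem}\label{l:duality}
If $\lambda+\xi$ is dominant, then $h^\xi(\CG^0_\lambda)$ is dual to the same complex formed for $\chi^{-1}$.
\end{lem}

\begin{proof}
Put $o=t^{\lambda+\xi}$ and $G_-=\ker(G[t^{-1}]\to G)$, and let
$$W=\ol{G(O)t^\lambda G(O)}\,\cap\,G_-o\,\cap\,oG_-\ \subset G(F).$$
It maps isomorphically onto the usual transversal slice to $\Gr_G^{\lambda+\xi}$ in $\ol\Gr{}^\lambda_G$. The orbit of $o$ under $N(O)\times\bB^-$ is open in $\Gr_G^{\lambda+\xi}\ttimes\bG$. So $W$ is a transversal slice to this orbit in $\ol\Gr{}_G^\lambda\ttimes\bG$.

The sheaf $t^\lambda\cdot\IC_\lambda(\CL^0)$ is equivariant for this group, against $\chi$. Its restriction to $W$ is therefore a shift of the intermediate extension $\CK_\chi$ of $\chi$ from
$$W\cap N(O)t^\lambda T(O)N^-(O).$$
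Let $2\rho$ act on $W$ by conjugation. Its only fixed point is $o$. Let $W^+$ and $W^-$ be the attracting and repelling loci; then $W^-=W\cap t^\lambda R$. The slice has codimension $\langle\lambda+\xi,2\check\rho\rangle+\dim\bG$, so $h^\xi(\CG_\lambda^0)$ is exactly the cohomology of the !-restriction of $\CK_\chi$ to $W^-$. By Braden's theorem, this equals $H_c(W^+,\CK_\chi)$.

The anti-involution of $G$ that fixes $T$ pointwise and exchanges $N$ with $N^-$ preserves $W$ and $\CK_\chi$. It exchanges $W^+$ with $W^-$. Hence $h^\xi(\CG_\lambda^0)\simeq H_c(W^-,\CK_\chi)$. The lemma follows, since $\mathbb D\CK_\chi=\CK_{\chi^{-1}}$.
\end{proof}

\sssec{}\label{sss:T}
For $\mu\in\LPp$ consider the following statement.

\medskip\noindent
$\mathrm T(\mu)$: \emph{for every $\chi$ and $Y$, every irreducible pure coefficient sheaf $\CL$ of any type $\theta$, and all $\lambda\gg0$, each normalized map $\phi:\CG_\lambda(\CL)\to\CF(\CL)$ induces an isomorphism $c_{\theta-\mu}(\phi)$.}

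\medskip
The cone of $\phi$ is $U_\lambda$-equivariant. A subscheme of finite type in $\CY_P^{\theta-\mu}$ lies in $U_\lambda\cdot\CY_M^{\theta-\mu}$ for $\lambda\gg0$. So $\mathrm T(\mu)$ gives Theorem \ref{t:main}(b) for subschemes of this stratum.

\begin{prop}\label{p:basic}
Let $\mu\ne0$, and assume $\mathrm T(\nu)$ for all $\nu<\mu$. Then for $\lambda\gg0$ and every normalized $\phi:\CG^0_\lambda\to\CF^0$, the map $c_{-\mu}(\phi)$ is an isomorphism over $\Gr_M\ttimes\bG^\circ$.
\end{prop}

\begin{proof}
A map of representations of $\check M$ is invertible if it is so on the dominant weight spaces. It therefore suffices to show that $h_0^\xi(\phi)$ is invertible for the finitely many $M$-dominant $\xi$ with $t^\xi\in\Gr_M^{+,\mu}$. Fix such a $\xi$ and omit it from the notation. Take $\lambda$ so large that $\lambda+\xi$ is dominant and that $h_1(\phi)$ is invertible for all $\phi$, both for $\chi$ and for $\chi^{-1}$. Then $h(\phi)$ and $h_0(\phi)$ have the same cone.

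By Lemma \ref{l:dichotomy} and Corollary \ref{c:strata}, the complexes $h_0(\CG^0_\lambda)$ and $h_0(\CF^0)$ lie in degrees $\ge1$. So the cone lies in degrees $\ge0$. By Proposition \ref{p:F basic}, $h(\CG^0_\lambda)$ then lies in degrees $\ge0$, and $H^0h(\phi)$ is injective. The same holds for $\chi^{-1}$, so Lemma \ref{l:duality} shows that $h(\CG^0_\lambda)$ is concentrated in degree $0$.

Thus every $h(\phi)$ is an injection between the same two finite-dimensional vector spaces, and it is enough to find one that is onto. Take $\phi$ as in Lemma \ref{l:extend}, so that the induced maps preserve weights. A class $v\in h(\CF^0)$ has weight $0$, and so does its image in $H^0h_1(\CF^0)\simeq H^0h_1(\CG^0_\lambda)$. Since $H^1h_0(\CG^0_\lambda)$ has weights $\ge1$, this image lifts to $h(\CG_\lambda^0)$. The lift maps to $v$, because $H^0h_0(\CF^0)=0$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

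\ssec{Rigidity}

\begin{prop}\label{p:D}
Let $\mu\in\LPp$.

\smallskip\noindent{\em(a)} If $A$ is a coefficient sheaf of type $\theta$, then $s_{\theta-\mu}(\CD(A))$ lies in degrees $\le0$.

\smallskip\noindent{\em(b)} Let $A$ be an equivariant complex over a central point of $\Gr^\theta_M$, with zero stalks on a closed $P(O)$-stable subset $Y_0\subset Y$. Then $s_{\theta-\mu}(\CD(A))$ has zero stalks on $\Gr_M\ttimes Y_0$.
\end{prop}

\begin{proof}
We use induction on $\mu$, for all $Y$ at once. In either case apply the modification of Sect.~\ref{ss:modif}, and compute $\mathbf i^*_{\theta-\mu}$ of \eqref{e:D push} by base change. By (b) for $A'_!$ and $\nu<\mu$, only the first term of \eqref{e:fiber} contributes.

Let $\CK$ be the restriction of $s_{-\eta-\mu}(\CD(A'_!))$ to $\Gr_M\ttimes Y^\circ$. The part of that first term lying over $\CY_M^{\theta-\mu}$ is $\Gr_M^{-\eta-\mu}\ttimes Y''$. So $s_{\theta-\mu}(\CD(A))$ is obtained by restricting $\CK$ to this subscheme, with the t-exact normalization, and pushing forward along the convolution map of $M$.

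By \eqref{e:product}, the pullback of $\CK$ to $(\Gr_M\ttimes\bG^\circ)\times Y''$ is, up to shift,
\begin{equation}\label{e:K}
\big(\ol s_\mu(\CD^0)\tbox\chi\big)\boxtimes A .
\end{equation}
In case (b) the convolution map is an isomorphism, and the assertion follows from \eqref{e:K}.

In case (a), recall that a smooth surjection with connected fibers induces a fully faithful functor on perverse sheaves. So \eqref{e:K} shows that ${}^pH^i(\CK)\simeq\CS^i\tbox A^\circ$, where $\CS^i={}^pH^i\ol s_\mu(\CD^0)$. By Proposition \ref{p:D basic}, $\CS^i=0$ for $i>0$. It remains to see that the convolution $\CS^i\star A$ lies in degrees $\le0$.

Pull $A$ back to $M(F)\times Y$, tensor with $\chi^{-1}$, and apply inversion on $M(F)$. We get a perverse sheaf on $\Gr_M\times Y$, and our operation becomes right convolution with a spherical perverse sheaf along $\Gr_M$. Right t-exactness of this operation can be tested on the fibers over $Y$. There it holds because convolving an arbitrary perverse sheaf on $\Gr_M$ with a spherical one gives a perverse sheaf \cite[Propositions 1 and 6]{Ga3}.
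\end{proof}

For $\CL$ of type $\theta$, put $\Omega_\mu=\bigcup_{0\le\nu\le\mu}\CY_P^{\theta-\nu}$. These sets are open in the union of all the $\CY_P^{\theta-\nu}$, which contains the supports of our sheaves.

\begin{cor}\label{c:rigid}
A normalized endomorphism of $\CF(\CL)$, or of its restriction to $\Omega_\mu$, is the identity.
\end{cor}

\begin{proof}
By Proposition \ref{p:strata}, over $\Omega_\mu$ the object $\CF=\CF(\CL)$ is an iterated extension of objects $\CD(A)[i]$, with $A$ a coefficient sheaf and $i\ge0$. By Proposition \ref{p:D}(a), all $s_\nu(\CF)$ lie in degrees $\le0$.

The complex of endomorphisms over $\Omega_\mu$ has a filtration with graded pieces $\on{RHom}(s_\nu\CF,c_\nu\CF)$. For $\nu\ne\theta$ these lie in degrees $\ge1$, by Corollary \ref{c:strata}. So the complex lies in degrees $\ge0$, and its $H^0$ embeds in $\on{End}(\CL)$. Both properties pass to the limit over $\mu$.
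\end{proof}

\sssec{}\label{sss:ML}
We shall use the following observation. Let $\CK_1\to\CK_2\to\dots$ be normalized maps between constructible complexes with supports of finite type, each admitting a normalized map to $\CF(\CL)$. The set $\Pi_i$ of normalized maps $\CK_i\to\CF(\CL)$ is a finite-dimensional affine space, so the inverse system $(\Pi_i)$ satisfies the Mittag-Leffler condition. Hence for each $i$ there is $j\ge i$ such that every element in the image of $\Pi_j\to\Pi_i$ extends to a normalized map $\colim\CK_r\to\CF(\CL)$. The same holds over $\Omega_\mu$.

\ssec{The induction step}

The statement $\mathrm T(0)$ holds by definition. Let $\mu\ne0$, and assume $\mathrm T(\nu)$ for all $\nu<\mu$. We prove $\mathrm T(\mu)$ for a given $\CL$. Form the modification of Sect.~\ref{ss:modif}, and put
$$\CG_\lambda=\CG_\lambda(\CL),\quad\CF=\CF(\CL),\quad\CH_\lambda=m_*\CG_\lambda(\CL'),\quad\CH=m_*\CF(\CL').$$
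All four are considered over $\Omega_\mu$.

\sssec{Step 1}\label{sss:step1}
\emph{Let $S\subset\Omega_\mu$ be of finite type. For $\lambda\gg0$ and any normalized $\phi':\CG_\lambda(\CL')\to\CF(\CL')$, the map $m_*\phi'$ is invertible after !-restriction to $S$.}

\smallskip
By base change it is enough to test $\phi'$ on $m^{-1}(S)$. By \eqref{e:fiber}, Sect.~\ref{sss:T} and the induction hypothesis for $(Y',\CL')$, we need only show that $c_{-\eta-\mu}(\phi')$ is invertible over $\Gr_M\ttimes Y^\circ$.

By \eqref{e:product}, the pullback of $\phi'$ along $a$ is an element of
$$\on{Hom}(\CG^0_\lambda\boxtimes\CL,\CF^0\boxtimes\CL)=\bigoplus_{i\ge0}\on{Hom}(\CG^0_\lambda,\CF^0[-i])\otimes\on{Ext}^i(\CL,\CL).$$
Since $\CL$ is irreducible, the component with $i=0$ is $\phi\boxtimes\on{id}$ with $\phi$ normalized. It induces an isomorphism over the big cell, by Proposition \ref{p:basic}. The other components do not affect invertibility, because $\on{Ext}^{>0}(\CL,\CL)$ is a nilpotent ideal.

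\sssec{Step 2}\label{sss:step2}
\emph{For $\lambda\gg0$ and any normalized $\phi:\CG_\lambda\to\CF$, the map $c_{\theta-\mu}(\phi)$ has a section.}

\smallskip
Choose a cofinal sequence $(\lambda_i)$ and normalized transition maps between the $\CG_{\lambda_i}(\CL')$. By Sect.~\ref{sss:ML}, their colimit has a normalized map to $\CF(\CL')$. By Step 1, we get $\colim\CH_{\lambda_i}\simeq\CH$, and we can fix $i$ such that $c_{\theta-\mu}(\CH_{\lambda_i})\to c_{\theta-\mu}(\CH)$ is invertible. Choose $j$ as in Sect.~\ref{sss:ML}, for the sequence $(\CH_{\lambda_r})$ and the target $\CF$.

Let $\lambda\ge\lambda_j$, and consider a composition of normalized maps
$$\CH_{\lambda_i}\to\CH_{\lambda_j}\to\CG_{\lambda_j}\to\CG_\lambda\overset{\phi}\to\CF,$$
in which the second arrow is a projection onto a direct summand. By the choice of $j$, it extends to a normalized map $\psi:\CH\to\CF$. The restriction of $\psi$ to the direct summand $\CF\subset\CH$ is the identity, by Corollary \ref{c:rigid}. So $c_{\theta-\mu}(\psi)$ has a section. By the choice of $i$, this map factors through $c_{\theta-\mu}(\phi)$, and the claim follows.

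\smallskip
We can therefore write, for $0<\nu\le\mu$ and $\lambda\gg0$,
\begin{equation}\label{e:J}
c_{\theta-\nu}(\CG_\lambda)\simeq c_{\theta-\nu}(\CF)\oplus\CJ_\nu .
\end{equation}
Here $\CJ_\nu=0$ for $\nu<\mu$, and $\CJ_\mu$ lies in degrees $\ge1$ by Lemma \ref{l:dichotomy}.

\sssec{Step 3}
\emph{For $\lambda\gg0$ we have $\CJ_\mu=0$.}

\smallskip
By the decomposition theorem and Proposition \ref{p:strata}, we can write
$$\CH\simeq\CF\oplus\bigoplus_{0<\nu\le\mu}\CF(\CM_\nu),\qquad
\CH_\lambda\simeq\CG_\lambda\oplus\bigoplus_{0<\nu\le\mu}\CG_\lambda(\CM_{\nu,\lambda})\oplus\CN_\lambda .$$
Here $\CM_\nu$ and $\CM_{\nu,\lambda}$ are finite sums of shifted irreducible pure coefficient sheaves of type $\theta-\nu$. The complex $\CN_\lambda$ collects all the remaining summands $\CA\{d(\lambda)\}[i]$. By Lemma \ref{l:dichotomy}, for each such $\CA$ the complexes $c_{\theta-\nu}(\CA\{d(\lambda)\})$ lie in degrees $\ge1$. By the relative hard Lefschetz theorem, in both decompositions each irreducible occurs as often with the shift $[i]$ as with $[-i]$.

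For a constructible complex $\CK$ put
$$[\CK]=\sum_i[{}^pH^i\CK]\,v^i,\qquad\sigma(\CK)=\sum_i i\cdot\on{length}({}^pH^i\CK).$$
The first is a Laurent polynomial with coefficients in the Grothendieck group of perverse sheaves, and it determines the second. The symmetry of the multiplicities gives
$$\sigma(\CM_\nu)=\sigma(\CM_{\nu,\lambda})=0.$$
Since $\sigma(\CK[i]\oplus\CK[-i])=2\sigma(\CK)$, it also gives $\sigma(c_{\theta-\nu}\CN_\lambda)\ge0$, with equality only if $c_{\theta-\nu}\CN_\lambda=0$. Similarly $\sigma(\CJ_\nu)\ge0$, with equality only if $\CJ_\nu=0$.

The complexes $\CM_\nu$ do not depend on $\lambda$. So we can take $\lambda$ so large that $\mathrm T(\nu')$ applies to all their irreducible summands for all $\nu'<\mu$. By Step 1 we can also assume that $c_{\theta-\nu}(\CH_\lambda)\simeq c_{\theta-\nu}(\CH)$ for all $\nu\le\mu$.

We show by induction on $\nu$, for $0<\nu\le\mu$, that $\CM_{\nu,\lambda}\simeq\CM_\nu$ and $\CJ_\nu=0$. Apply $c_{\theta-\nu}$ to the two decompositions. The terms indexed by $0<\nu'<\nu$ have equal classes, by the inductive assumption and $\mathrm T(\nu-\nu')$. Using \eqref{e:J}, we are left with
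$$[\CM_\nu]=[\CM_{\nu,\lambda}]+[\CJ_\nu]+[c_{\theta-\nu}\CN_\lambda].$$
Applying $\sigma$ gives $\CJ_\nu=0$ and $c_{\theta-\nu}\CN_\lambda=0$. Then $[\CM_\nu]=[\CM_{\nu,\lambda}]$, so these two semisimple complexes are isomorphic.

For $\nu=\mu$ we obtain $\CJ_\mu=0$. Together with Step 2, this proves $\mathrm T(\mu)$.

\ssec{End of the proof}

A subscheme of finite type meets finitely many strata. So Theorem \ref{t:main}(b) follows from the statements $\mathrm T(\mu)$ and Sect.~\ref{sss:T}.

For (c), Sect.~\ref{sss:ML} provides a normalized map $\colim\CG_{\lambda_i}(\CL)\to\CF(\CL)$. The functors of !-restriction to subschemes of finite type commute with colimits and are jointly conservative. By (b), our map is therefore an isomorphism. It is unique by Corollary \ref{c:rigid}. \qed

\end{document}
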